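# When does a coamoeba retract onto a dimer model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda and Yamazaki proved that the coamoeba of a trinomial retracts onto the dimer model of its Newton triangle. The analogous statement is known for quadrilaterals. We show that it fails for almost every lattice polygon with a given number $r\ge5$ of sides, whatever the coefficients. We determine exactly which pentagons with primitive sides satisfy it, and we prove it for infinite families of pentagons and hexagons. In every dimension, we bound the number of holes of a coamoeba by those of its facets and characterize the maximal case by a product formula.

## 1. Introduction

Let $f$ be a Laurent polynomial in $n$ variables with $n$-dimensional Newton polytope $\Delta$. Put $T^n=\mathbb R^n/\mathbb Z^n$, $\operatorname{Arg}=\arg/2\pi$ and $\operatorname{Vol}=n!\operatorname{vol}$. As in [F1], we work with the closed coamoeba
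$$C_f=\overline{\operatorname{Arg}(f^{-1}(0))}\subset T^n .$$
A *hole* is a component of $T^n\setminus C_f$, and $k(f)$ is the number of holes.

Call a convex lattice polygon $\Delta$ **good** if, for some $f$ with Newton polygon $\Delta$, the coamoeba $C_f$ deformation retracts onto a consistent dimer model with characteristic polygon $\Delta$. Feng, He, Kennaway and Vafa [FHKV] proposed that dimer models arise from coamoebas in this way.

### Previous results

- Ueda and Yamazaki [UY] proved that triangles are good. The dimer model is dual to a McKay quiver.
- Forsgård and Johansson proved that $k(f)\le\operatorname{Vol}\Delta$ for $n=2$ [FJ1], and that equality holds for generic polynomials supported on circuits [FJ2]. For general $n$, the inequality is recorded as a conjecture in [F2], with a proof proposed by Nisse [N].
- Forsgård [F1] showed that retraction onto the dimer model is equivalent to $k(f)=\operatorname{Vol}\Delta$, so quadrilaterals are good. He asked which polygons admit such an $f$.
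- Forsgård also showed that the characteristic polynomial of a dimer model can be the wrong choice of $f$, and that the linear Hanany–Vegh algorithm of [UY] can have empty output. Neither fact shows that a polygon is not good. Holmes [H] proved that the output is nonempty for several classes, including all centrally symmetric polygons.

To my knowledge, no polygon was known not to be good.

### New results

We regard the sides of a polygon as vectors $E_i$, oriented counterclockwise. A direction $\pm u$ is *unbalanced* if the sides parallel to it have nonzero sum.

**Theorem A.**

1. The pentagon with vertices $(0,0),(5,1),(0,3),(-6,2),(-5,1)$ is not good.
2. Fix $r\ge5$. Among the convex lattice $r$-gons in $[0,R]^2$, the proportion of good ones tends to $0$ as $R\to\infty$.
3. No polygon with at least $48$ unbalanced directions is good.

Thus the Ueda–Yamazaki theorem extends to all $r$-gons if and only if $r\le4$.

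For a pentagon with sides $E_0,\dots,E_4$, extend $(1,\dots,1)$ by vectors $m',m''$ to a basis of the lattice $\{m\in\mathbb Z^5:\sum m_iE_i=0\}$. Put $p_i=(m_i',m_i'')\in\mathbb Z^2$, and define
$$s(g)=\#\{i: g\in\operatorname{conv}(p_j:j\ne i)\},\qquad K=\{g\in\mathbb R^2:s(g)\ge4\}.$$

**Theorem B.** A pentagon with primitive sides is good if and only if
$$(K\cup -K)+2\mathbb Z^2\ne\mathbb R^2. \tag{$*$}$$
Condition $(*)$ is sufficient for every lattice pentagon. It holds whenever there is a relation $E_i+E_j=0$, $E_i+E_j=E_k$ or $E_i+E_j=E_k+E_l$ with distinct indices.

For example, the pentagons with sides $(1,0),(k,1),(-k,1),(-1,-1),(0,-1)$ are all good. For $k\ge5$ these are Forsgård's examples on which the linear Hanany–Vegh algorithm fails.

Three alternate sides of a centrally symmetric hexagon satisfy a unique relation $m_1E_1+m_2E_2+m_3E_3=0$ in positive integers with greatest common divisor $1$. Call the unordered triple $(m_1,m_2,m_3)$ its *type*.

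**Theorem C.** Centrally symmetric lattice hexagons of types
$$(1,1,m),\ (1,2,m),\ (2,2,m),\ (2,3,3),\ (2,3,4),\ (2,3,5)$$
are good. Those with primitive sides and $\sum 1/m_i\le1$ are not good.

For example, the hexagon with sides $\pm(-1,3),\pm(2,-1),\pm(1,1)$ has type $(3,4,5)$ and is not good. By [H], the linear Hanany–Vegh algorithm succeeds on it. So goodness neither implies nor follows from success of that algorithm.

In any dimension, let $f_\Gamma$ be the truncation of $f$ to a face $\Gamma$, viewed as a polynomial in $\dim\Gamma$ variables. For a vertex, set $k(f_\Gamma)=\operatorname{Vol}\Gamma=1$. For a facet $\Gamma$, let $a_\Gamma$ be the primitive integral affine function that vanishes on $\Gamma$ and is nonnegative on $\Delta$.

**Theorem D.** For every $n\ge1$ and every $p\in\Delta$,
$$k(f)\le\sum_{\Gamma\text{ facet}}a_\Gamma(p)\,k(f_\Gamma)\le\operatorname{Vol}\Delta .$$
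If $k(f)=\operatorname{Vol}\Delta$, then $k(f_\Gamma)=\operatorname{Vol}\Gamma$ for every face $\Gamma$. Moreover, $k(f)=\operatorname{Vol}\Delta$ if and only if the Hilbert matrix $G$ of the holes, defined in §3, satisfies
$$\det G=\prod_{\Gamma\text{ facet}}(1-q^{a_\Gamma})^{-\operatorname{Vol}\Gamma}.$$

Here the facet bound and the equality statements are new. They give a proof of Nisse's inequality independent of [N]. They also show that the volume bound is never attained if $\Delta$ has a two-dimensional face that is not good.

I do not classify all good polygons. For instance, hexagons of type $(1,m,m')$ with $m,m'\ge3$ remain undecided.

## 2. Order vectors

Let $\mathcal V$ be the vertex set of $\Delta$. Put $e(t)=e^{2\pi it}$ and $((t))=t-\lfloor t\rfloor-\frac12$. Write the vertex coefficients of $f$ as $c_v=|c_v|e(\alpha_v)$ with $\alpha_v\in\mathbb R$. Set $F(\zeta)=f(e^{2\pi\zeta})$, where $\zeta=x+i\theta\in\mathbb C^n$. Let $\Omega\subset\mathbb R^n$ be the preimage of $T^n\setminus C_f$.

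If a linear form $\xi$ attains its maximum on $\Delta$ exactly along a face $\Gamma\ni v$, then
$$e^{-2\pi S\langle v,\xi\rangle}F(\zeta+S\xi)\longrightarrow F_\Gamma(\zeta)\qquad(S\to\infty) \tag{1}$$
locally uniformly. By Hurwitz's theorem, $F_\Gamma$ has no zeros with $\theta\in\Omega$.

For an edge $vv'$, write $v'-v=lu$ with $u$ primitive. The truncation to this edge is $c_vz^v\prod_{j=1}^l(1-z^u/r_j)$. Put $\gamma_j=\operatorname{Arg}r_j$. The hyperplanes $\langle u,\theta\rangle\in\gamma_j+\mathbb Z$, over all edges, form the *shell*. We have just seen that the shell misses $\Omega$.

Let $R_v$ be the set of $x$ at which the modulus of the $v$-term of $F$ exceeds twice the sum of the other moduli. This set is nonempty and convex. For $\theta\in\Omega$, choose a continuous branch $A_\theta(x)$ of $\operatorname{Arg}F(x+i\theta)$ on $\mathbb R^n$. There are unique integers $N_v$ such that
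$$A_\theta(x)=\alpha_v+\langle v,\theta\rangle-N_v+\varepsilon\qquad(x\in R_v),$$
where $\varepsilon$ is the principal value of $\operatorname{Arg}$ of $F$ divided by its $v$-term. The *order vector* $N(\theta)\in\mathbb Z^{\mathcal V}$ is well defined up to adding a constant.

**Lemma 1.**

(a) For each edge $vv'$,
$$N_{v'}-N_v=\alpha_{v'}-\alpha_v+\langle v'-v,\theta\rangle-\sum_j((\langle u,\theta\rangle-\gamma_j)). \tag{2}$$
The right side equals $\sum_j\lfloor\langle u,\theta\rangle-\gamma_j\rfloor$ plus a constant.

(b) Modulo constants, $N$ is locally constant, and $N(\theta+m)=N(\theta)+\langle m,\cdot\rangle$ for $m\in\mathbb Z^n$.

(c) If $N(\theta')-N(\theta)$ is constant, then $\theta$ and $\theta'$ lie in the same component of $\Omega$.

Part (c) is a form of [FJ2, Lemma 2.3].

*Proof.* For $t\notin\mathbb Z$, the variation of $\operatorname{Arg}(1-\rho e(t))$ as $\rho$ runs from $0$ to $\infty$ is $((t))$. Take a segment in $x$-space on which $\langle u,x\rangle$ runs from $-T$ to $T$, and translate it by $S\xi$, with $\xi$ as in (1) for the edge. For large $T$ and then large $S$, it joins $R_v$ to $R_{v'}$. Compute the variation of $A_\theta$ along it. Letting $S\to\infty$ and then $T\to\infty$ gives (2). Part (b) follows because the edge graph is connected.

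For (c), first suppose that $\xi=\theta'-\theta$ is injective on $\mathcal V$, with maximum at $v_+$ and minimum at $v_-$. Fix $x$, and apply the argument principle to $\tau\mapsto F(x+i\theta+\tau\xi)$ on $[-S,S]+i[0,1]$. For large $S$ the $v_\pm$-terms dominate on the vertical sides. The number of zeros is therefore
$$\bigl(N_{v_+}(\theta')-N_{v_+}(\theta)\bigr)-\bigl(N_{v_-}(\theta')-N_{v_-}(\theta)\bigr)=0.$$
So $F$ has no zeros over the segment $[\theta,\theta']$.

In general, take small open balls $B,B'\subset\Omega$ about $\theta,\theta'$. Every point of the open set $\operatorname{conv}(B\cup B')$ lies on a segment from $B$ to $B'$ with generic direction. Hence $F$ has no zeros over this set, which therefore lies in $\Omega$. ∎

## 3. Proof of Theorem D

Let $L\cong\mathbb Z^{n+1}$ be the group of integral affine functions on $\mathbb Z^n$, viewed inside $\mathbb Z^{\mathcal V}$. Inequalities in $\mathbb Z^{\mathcal V}$ are coordinatewise.

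Call $D\in\mathbb Z^{\mathcal V}$ *monotone* if there is a linear form $\xi$, injective on $\mathcal V$, such that $D_v\le D_{v'}$ for every edge $vv'$ with $\xi(v)<\xi(v')$. A *monotone family* is a union $\mathcal N$ of cosets of $L$ in which the difference of any two elements is monotone. Its restriction to a facet $\Gamma$ is a monotone family for $\Gamma$. Let $k$ and $k_\Gamma$ be the numbers of cosets in these two families.

The order vectors of $f$ form a monotone family: use (2) with $\xi=\theta'-\theta$, after perturbing $\theta'$. By Lemma 1, this family has $k=k(f)$. By (1) and (2), order vectors of $f$ restrict to order vectors of $f_\Gamma$, so $k_\Gamma\le k(f_\Gamma)$.

When $k$ is finite, choose coset representatives $N^1,\dots,N^k$ and define
$$H_D=\sum_{a\in L,\ a\ge D}q^a,\qquad G=(H_{N^j-N^i})_{i,j}.$$
The determinant of $G$ does not depend on the representatives. For a simplex, $\mathbb Z^{\mathcal V}/L$ is the vertex set of the associated McKay quiver, and the $H_D$ are the Hilbert series of the modules of semi-invariants.

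**Proposition 2.** Every monotone family satisfies $k\le\sum_\Gamma k_\Gamma a_\Gamma(p)\le\operatorname{Vol}\Delta$ for all $p\in\Delta$.

Step 1 below is a version of Stanley's reciprocity [S]. The degree count in Step 4 is related to the one by which Eager, Schmude and Tachikawa [EST] factor the corresponding determinant for dimer models.

*Proof.* Decomposition into pyramids gives $\sum_\Gamma a_\Gamma(p)\operatorname{Vol}\Gamma=\operatorname{Vol}\Delta$. So the second inequality follows by induction on $n$. For the first, we may pass to subfamilies and assume $0<k<\infty$. Put $P=\prod_\Gamma(1-q^{a_\Gamma})$, and let $t=q^{\mathbf 1}$ correspond to the constant function $1$.

*Step 1: reciprocity.* Let $D$ be a difference of elements of $\mathcal N$, and let $a\in L$. Then $D-a$ is monotone, say for $\xi$. Put $J=\{v:a(v)\ge D_v\}$. We claim that
$$\sum_{\Phi:\ \operatorname{vert}\Phi\subset J}(-1)^{\dim\Phi}=\mathbf 1[J\neq\emptyset], \tag{3}$$
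where $\Phi$ runs over the nonempty faces of $\Delta$, including $\Delta$.

First suppose that $J$ is a nonempty sublevel set $\{\xi<c\}$, with no vertex at level $c$. Then (3) is Euler's relation for $\Delta\cap\{\xi\le c\}$, because each face crossing level $c$ contributes two terms that cancel. Subtracting consecutive levels shows that the sum of $(-1)^{\dim\Phi}$ over faces with top vertex $v$ is $1$ if $v$ is the lowest vertex, and $0$ otherwise.

In general, $J$ is closed under descending along edges. Every vertex of a face is joined to the top vertex of that face by an ascending edge path. Hence a face has all its vertices in $J$ exactly when its top vertex is in $J$. Similarly, a nonempty $J$ contains the lowest vertex. This proves (3).

Rewrite (3) as
$$\mathbf 1[a\le D-1]=1-\sum_\Phi(-1)^{\dim\Phi}\,\mathbf 1[a\ge D\text{ on }\operatorname{vert}\Phi].$$
Multiply by $q^a$, sum over $L$, and multiply by $P$. Every term on the right except $\Phi=\Delta$ is invariant under translation by some $a_\Gamma$, so $P$ kills it. Thus
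$$P\sum_{a\le D-1}q^a=(-1)^{n+1}PH_D .$$
The support of the left side is bounded above, and that of the right side is bounded below. So both sides are Laurent polynomials. As rational functions, $H_D(q)=(-1)^{n+1}t^{-1}H_{-D}(q^{-1})$. Therefore
$$\det G(q)=\pm t^{-k}\det G(q^{-1}). \tag{4}$$

*Step 2: poles.* Suppose that two such differences $D,D'$ agree on the vertices of a facet $\Gamma$. Then $H_D-H_{D'}$ has finite support on each coset of $\mathbb Za_\Gamma$. The same holds for
$$Y=(H_D-H_{D'})\prod_{\Gamma'\ne\Gamma}(1-q^{a_{\Gamma'}}).$$
Since $(1-q^{a_\Gamma})Y$ is a Laurent polynomial, the coefficients of $Y$ are constant, hence zero, on all but finitely many of these cosets. So $Y$ is a Laurent polynomial, and $1-q^{a_\Gamma}$ divides $P(H_D-H_{D'})$.

Choose the representatives $N^i$ so that they have only $k_\Gamma$ distinct restrictions to $\Gamma$. Subtracting rows of $PG$ shows that $(1-q^{a_\Gamma})^{k-k_\Gamma}$ divides $\det(PG)$. The elements $1-q^{a_\Gamma}$ are pairwise nonassociate primes of $\mathbb Z[L]$. Hence
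$$Z=\det G\cdot\prod_\Gamma(1-q^{a_\Gamma})^{k_\Gamma}$$
is a Laurent polynomial.

*Step 3: the constant term.* A monomial in the expansion of $\det G$ has exponent $\sum a_i$, where $a_i\ge N^{\pi(i)}-N^i$ for a permutation $\pi$. This exponent is $\ge0$. It is zero only if every $a_i$ equals $N^{\pi(i)}-N^i$, which forces $\pi=\mathrm{id}$ and $a_i=0$. So $Z$ has constant term $1$, and all its exponents are nonnegative on $\Delta$.

*Step 4: degrees.* By (4),
$$Z(q)=\pm q^\delta Z(q^{-1}),\qquad \delta=\sum_\Gamma k_\Gamma a_\Gamma-k .$$
By Step 3, $q^\delta$ occurs in $Z$, and therefore $\delta\ge0$ on $\Delta$. ∎

The inequalities of Theorem D follow. Suppose that $k(f)=\operatorname{Vol}\Delta$. Taking $p$ in the interior of $\Delta$ gives $k_\Gamma=k(f_\Gamma)=\operatorname{Vol}\Gamma$ for all facets, and induction handles the other faces. Then $\delta=0$, so every exponent of $Z$ is both $\ge0$ and $\le0$. Thus $Z=1$, which is the product formula. Conversely, the product formula and (4) give $k=\sum_\Gamma a_\Gamma\operatorname{Vol}\Gamma=\operatorname{Vol}\Delta$. ∎

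## 4. The planar index

From now on $n=2$ and $V=\operatorname{Vol}\Delta$. Write $E_i=v_{i+1}-v_i=l_iu_i$ with $u_i$ primitive, and $\alpha_i=\alpha_{v_i}$. Let $\gamma_{ij}$ be the root arguments for side $i$. Define
$$\varphi_i(t)=\sum_{j=1}^{l_i}((t-\gamma_{ij})),\qquad \iota(\theta)=\sum_i\varphi_i(\langle u_i,\theta\rangle).$$
Since $c_{v_{i+1}}/c_{v_i}=\prod_j(-1/r_j)$, the numbers
$$\nu_i(\theta)=\alpha_{i+1}-\alpha_i+\langle E_i,\theta\rangle-\varphi_i(\langle u_i,\theta\rangle)$$
are integers. They are constant on each cell of the shell in $\mathbb R^2$, and they determine the cell. Their sum is $-\iota$.

The *index* $\iota$ has mean zero on $T^2$. It is the winding number of $F(\cdot+i\theta)$ at infinity, and agrees up to sign with Johansson's index used in [F1]. By (2), every hole lies in a cell of index zero. On cells of index zero, the equations $N_{v_{i+1}}-N_{v_i}=\nu_i$ define a monotone family containing the order vectors. So $T^2$ has at most $V$ such cells, and each contains at most one hole.

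A shell is *simple* if its lines are distinct and no three meet. This holds for generic $f$. We use the following published results.

- **(R1)** [F1, Theorem 1.1] A simple shell has $V$ cells of index zero if and only if $|\iota|\le2$ and every cell with $|\iota|=2$ is a triangle.
- **(R2)** [F1, Theorem 1.2 and §3] If $f$ has a simple shell and $k(f)=V$, then $C_f$ deformation retracts onto a consistent dimer model with characteristic polygon $\Delta$.
- **(R3)** [G, Theorem 3.1], [IU] A consistent dimer model with characteristic polygon $\Delta$ has $V$ faces.

**Lemma 3.** If $\Delta$ is good, there is a nonempty open set of polynomials with Newton polygon $\Delta$ whose shells are simple, satisfy $|\iota|\le2$, and have only triangles as cells of index $\pm2$.

*Proof.* Suppose that $C_f$ retracts onto the dimer model $\mathcal G$. Duality gives
$$H_0(T^2\setminus C_f)\cong\check H^2(T^2,C_f)\cong\check H^2(T^2,\mathcal G)\cong H_0(T^2\setminus\mathcal G).$$
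So $k(f)=V$ by (R3). Choose a point in each hole. A small perturbation of $f$ does not change the integers $\nu_i$ at these points, so the points remain in $V$ distinct cells of index zero. Now apply (R1) to the perturbations with simple shell. ∎

For $y=(y_i)$, we write
$$\Pi(y)=\{\theta\in\mathbb R^2:\langle E_i,\theta\rangle<y_i\text{ for all }i\}.$$

## 5. Pentagons

The main point is that, for suitable moduli of the coefficients, *every* cell of index zero contains a hole. Holes in which all terms of $f$ can lie in one half-plane are called lopsided. They can be counted by Gale duality [FJ2, NP], but here we need the other holes as well.

Call a side *heavy* if the exterior angles at its two ends sum to more than $\pi$. Any two heavy sides share a vertex, since all exterior angles sum to $2\pi$. So we can label the vertices $v_0,\dots,v_4$ cyclically in such a way that every heavy side contains $v_0$.

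Let $\mathsf C$ be the boundary cycle, and let $\mathsf T$ be $\mathsf C$ together with the diagonals $v_0v_2$ and $v_0v_3$. For $b\in\mathbb R^5$ and $\mathsf X\in\{\mathsf C,\mathsf T\}$, put $\|b\|_{\mathsf X}=\max_{ij\in\mathsf X}|b_i-b_j|$.

**Lemma 4.** The seminorms $\|\cdot\|_{\mathsf C}$ and $\|\cdot\|_{\mathsf T}$ induce the same norm on $\mathbb R^5$ modulo affine functions of the vertices.

*Proof.* The dual space consists of the affine dependencies $\lambda$ among the vertices. It suffices to show, for generic $\lambda$, that the maximum of $\langle\lambda,b\rangle$ on $\|b\|_{\mathsf C}\le1$ is attained at a point with $\|b\|_{\mathsf T}\le1$.

A generic $\lambda$ has no zero entry, and the convex hulls of its positive and negative vertices meet. So its signs change exactly four times around the pentagon. Replacing $\lambda$ by $-\lambda$ if necessary, list the vertices cyclically as $w_1,\dots,w_5$ so that
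$$\lambda=(\mu_1,-\mu_2,\mu_3,-\mu_4,\mu_5),\qquad\mu_i>0.$$
Index $b$ in the same way.

Suppose that $\mu_1\le\mu_2$ and $\mu_5\le\mu_4$. Then
$$\langle\lambda,b\rangle=\mu_1(b_1-b_2)+(\mu_2-\mu_1)(b_3-b_2)+(\mu_4-\mu_5)(b_3-b_4)+\mu_5(b_5-b_4).$$
The maximum is attained at $b=(1,0,1,0,1)$, which has $\|b\|_{\mathsf T}=1$.

Otherwise, after reversing the order if necessary, $\mu_1>\mu_2$. Then
$$\langle\lambda,b\rangle=\mu_2(b_1-b_2)+(\mu_1-\mu_2)(b_1-b_5)+(\mu_1-\mu_2+\mu_5)(b_5-b_4)+\mu_3(b_3-b_4).$$
The maximum is attained at $b=(2,1,1,0,1)$. This has $\|b\|_{\mathsf T}=1$ unless $w_1w_4\in\mathsf T$.

Applying the same identity to the coordinates of the vertices gives
$$\mu_2(w_2-w_1)+\mu_3(w_4-w_3)=(\mu_1-\mu_2+\mu_5)(w_5-w_4)+(\mu_1-\mu_2)(w_1-w_5).$$
Measure angles from $w_2-w_1$ in the direction in which the boundary turns, and let $\phi$ be the angle of $w_4-w_3$. The right side is nonzero, with angle in $(\phi,2\pi)$. If $\phi\le\pi$, the left side would be zero or have angle in $[0,\phi]$. Hence $\phi>\pi$, which means that $w_2w_3$ is heavy.

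Therefore $v_0\in\{w_2,w_3\}$, and the diagonal $w_1w_4$ is not in $\mathsf T$. ∎

**Proposition 5.** Fix $\alpha_0,\dots,\alpha_4$. For all large $R$, every cell of index zero of
$$f=R\,e(\alpha_0)z^{v_0}+\sum_{i=1}^4e(\alpha_i)z^{v_i}$$
contains a hole.

*Proof.* The shell does not depend on $R$. Let $\theta$ have index zero. The phases $\alpha_i+\langle v_i,\theta\rangle$ have real lifts $b_i$ whose consecutive differences are the values $\varphi_i(\langle u_i,\theta\rangle)$. For a binomial side, $\varphi_i$ is a single sawtooth function of $\langle E_i,\theta\rangle$, so $\|b\|_{\mathsf C}<\frac12$.

By Lemma 4, we can move $\theta$ so that $\|b\|_{\mathsf T}<\frac12$. By convexity, $\|b\|_{\mathsf C}<\frac12$ throughout the straight move, so the cell does not change. Hence there are an open subset $U$ of the cell and $\eta>0$ with the following property. Over $U$, the three phases of each triangle of $\mathsf T$ lie in an arc of length $\frac12-\eta$.

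At a point $z$ over $U$, let $M_i$ be the moduli of the five terms, and let $M=\max M_i$. Each diagonal $v_iv_j\notin\mathsf T$ crosses a diagonal $v_0v_l$, say
$$\beta v_i+(1-\beta)v_j=\gamma v_0+(1-\gamma)v_l,\qquad 0<\beta,\gamma<1.$$
Consequently
$$M_i^\beta M_j^{1-\beta}=R^{-\gamma}M_0^\gamma M_l^{1-\gamma}\le R^{-\gamma}M.$$

Let $\gamma_0$ be the least of the three exponents $\gamma$, and take $R>1$. The terms of modulus greater than $R^{-\gamma_0}M$ are pairwise adjacent in $\mathsf T$, so they belong to one triangle. Projecting onto the bisector of the corresponding arc gives
$$|f(z)|\ge M(\sin\pi\eta-4R^{-\gamma_0}).$$
This is positive for large $R$, so $U$ lies in a hole. There are only finitely many cells on $T^2$, so one $R$ works for all of them. ∎

**Proof of Theorem B.** Suppose that every side truncation of $f$ is a binomial. This is automatic when the sides are primitive. Then
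$$\iota(\theta)=\sum_i((\langle E_i,\theta\rangle-x_i)),\qquad x_i\equiv\tfrac12+\alpha_i-\alpha_{i+1}\pmod 1.$$
We may normalize $\sum x_i=\frac12$, and every such $x$ occurs. Since $\iota$ is an integer, $|\iota|\le2$.

Let $y_i$ be the least element of $x_i+\mathbb Z$ exceeding $\langle E_i,\theta\rangle$. Then $\iota(\theta)=\frac52-\sum y_i$. So the cells of index $2$ are exactly the nonempty sets $\Pi(y)$ with $y\in x+\mathbb Z^5$ and $\sum y_i=\frac12$. Likewise, the cells of index $-2$ are the nonempty sets $-\Pi(y)$ with $y\in-x+\mathbb Z^5$ and $\sum y_i=\frac12$.

Put $g(y)=2\sum y_ip_i$. The substitution $\lambda_i=2(y_i-\langle E_i,\theta\rangle)$ identifies $\Pi(y)$ with
$$\Bigl\{\lambda\in\mathbb R_{>0}^5:\ \sum\lambda_i=1,\ \sum\lambda_ip_i=g(y)\Bigr\}.$$
For generic $x$, the equation $\lambda_i=0$ gives a side exactly when $g(y)\in\operatorname{conv}(p_j:j\ne i)$. So $\Pi(y)$ has $s(g(y))$ sides.

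The lattice of relations is saturated, so the differences $p_i-p_j$ generate $\mathbb Z^2$. Hence the two families of vectors $y$ give exactly the points of $\pm g(x)+2\mathbb Z^2$. For generic $x$, all cells of index $\pm2$ are therefore triangles if and only if
$$g(x)\notin(K\cup-K)+2\mathbb Z^2 .$$

For primitive sides, Lemma 3 now shows that $(*)$ is necessary. Conversely, suppose that $(*)$ holds. The set $(K\cup-K)+2\mathbb Z^2$ is closed, so there is a generic $x$ with $g(x)$ outside it. By (R1), the shell has $V$ cells of index zero. Proposition 5 gives $V$ holes, and (R2) shows that $\Delta$ is good.

Finally, suppose that one of the listed relations holds. Its coefficient vector is primitive modulo $(1,\dots,1)$, so we may take it as $m'$. Then all $p_i$ lie in the strip $|g_1|\le1$, with at most two on each boundary line. A point of a boundary line other than the $p_i$ has $s\le3$, because both points on that line are needed to represent it. So $(K\cup-K)+2\mathbb Z^2$ meets the line $g_1=1$ in a discrete set, and $(*)$ holds. ∎

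**Proof of Theorem A(1).** The sides are
$$(5,1),\ (-5,2),\ (-6,-1),\ (1,-1),\ (5,-1),$$
and all are primitive. The relations $m'=(1,2,0,5,0)$ and $m''=(2,-1,1,1,-2)$ give
$$p_0=(1,2),\quad p_1=(2,-1),\quad p_2=(0,1),\quad p_3=(5,1),\quad p_4=(0,-2).$$
The differences of these points generate $\mathbb Z^2$, so $(1,\dots,1),m',m''$ is a basis of the relation lattice.

The rectangle $Q=[1,3]\times[0,1]$ lies in each of the triangles $p_1p_2p_3$, $p_2p_3p_4$ and $p_0p_3p_4$. Between them these triangles omit the indices $0,1,2,4$, so $Q\subset K$. Since $(Q\cup-Q)+2\mathbb Z^2=\mathbb R^2$, condition $(*)$ fails. ∎

## 6. Hexagons: proof of Theorem C

The sides in cyclic order are $E_1,-E_3,E_2,-E_1,E_3,-E_2$.

**The obstruction.** Suppose that the sides are primitive and that $\Delta$ is good. Take a shell as in Lemma 3. The sides $\pm E_i$ together contribute
$$\mathbf 1[\langle E_i,\theta\rangle\in I_i+\mathbb Z]-\rho_i$$
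to $\iota$, where $I_i$ is an interval of length $\rho_i\in(0,1)$. Integrality gives $\sum\rho_i\in\{1,2\}$. Passing to complementary intervals replaces $\iota$ by $-\iota$, so we may assume that $\sum\rho_i=1$.

The cells of index $2$ are then affinely equivalent to the sections of the box $I_1\times I_2\times I_3$ by the planes $\sum m_iy_i\in\mathbb Z$. The shell is simple, so none of these planes contains a vertex of the box.

Put $A_i=m_i\rho_i$. The second smallest and second largest values of $\sum m_iy_i$ at the vertices of the box differ by
$$A_1+A_2+A_3-2\min A_i\ \ge\ \max A_i .$$
A plane between these two values has at least two vertices on each side, so its section has at least four sides. No such section exists, so $\max A_i<1$. Therefore $1=\sum\rho_i<\sum1/m_i$.

**The construction.** For each listed type, we can choose $\rho_i\in(0,\frac12]$ with $\sum\rho_i=1$ such that the numbers $A_i=m_i\rho_i$ satisfy
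$$A_j+A_k-A_i<1\qquad(\{i,j,k\}=\{1,2,3\}). \tag{5}$$
For $(1,2,m)$ with $m\ge2$, take $\rho=(\frac12,\frac12-\frac1{2m},\frac1{2m})$. For the other types, take $\rho_i$ proportional to $1/m_i$.

Choose $\gamma_i$ with $\sum m_i\gamma_i=\frac12$. Let $f$ be supported on the vertices, with phases chosen so that over $\theta$ the phase increment along the side $\pm E_i$ is
$$\pm(\langle E_i,\theta\rangle+\gamma_i)+\tfrac12(1-\rho_i)\pmod1.$$
This is possible because the six increments sum to an integer. Put
$$h=\tfrac12(1-\rho_1,-\rho_2,-\rho_3),\qquad t^*=\tfrac12(\rho_1,1-\rho_2,1-\rho_3).$$

Consider the increments $h_i\pm\lambda t_i^*$. At $\lambda=1$, their partial sums around the hexagon are
$$0,\ \tfrac12,\ 0,\ \tfrac12-\rho_2,\ \rho_3,\ \tfrac12,$$
which have range $\frac12$. At $\lambda=-1$ the increments are cyclically shifted by three places, so the range is again $\frac12$. At $\lambda=0$ the range is $h_1<\frac12$. The range is a convex function of $\lambda$, so it is less than $\frac12$ for $|\lambda|<1$. At any $\theta$ realizing such increments, all terms of $f$ lie in an open half-plane. Such a $\theta$ lies in a hole.

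The map $\theta\mapsto(\langle E_i,\theta\rangle)_i$ sends $T^2$ onto $\{y\in T^3:\sum m_iy_i=0\}$. Its degree is $d=[\mathbb Z^2:\sum\mathbb ZE_i]$. So the increments $h_i\pm\lambda t_i^*$ are realized by exactly $d$ points whenever
$$\lambda\sum m_it_i^*\equiv\tfrac12(m_2+m_3-1)\pmod1.$$
By (5), $\sum m_it_i^*>\frac12(m_2+m_3-1)$. Hence at least $m_2+m_3$ values of $\lambda\in(-1,1)$ satisfy this congruence. Permuting the indices cyclically, we obtain $2d(m_1+m_2+m_3)$ points in holes. This number equals $V$, because $|\det(E_j,E_k)|=dm_i$.

These points lie in distinct cells. Indeed, on any cell, write the representatives of the increments in $(-\frac12,\frac12)$ as $h_i\pm t_i$. Then $h$ and $\sum m_it_i$ are constant on the cell, and $t$ is injective on it.

All these properties persist when the phases are perturbed slightly to make the shell simple. So (R2) applies. ∎

## 7. Proof of Theorem A(2) and A(3)

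Let $\Delta$ be a good $r$-gon, and take a shell as in Lemma 3.

**Part (3).** Group the terms of $\iota$ by direction:
$$\iota(\theta)=\sum_{\pm u}\chi_u(\langle u,\theta\rangle).$$
The summands have mean zero and disjoint Fourier supports, so they are orthogonal in $L^2(T^2)$.

If $\pm u$ is unbalanced, then $\chi_u(t)\equiv\lambda t+c\pmod 1$ for some nonzero integer $\lambda$. Hence
$$\int_0^1\chi_u^2\,dt\ge\int_0^1\operatorname{dist}(\lambda t+c,\mathbb Z)^2\,dt=\tfrac1{12}.$$
On the other hand, $\int\iota^2<4$, since $|\iota|\le2$ and cells of index zero exist. So there are fewer than $48$ unbalanced directions. ∎

**Part (2).** Let $r\ge5$. Put $W=\{y\in\mathbb R^r:\sum y_i=0\}$, $\Lambda=W\cap\mathbb Z^r$ and $\ell=\operatorname{lcm}(l_1,\dots,l_r)$.

*Step 1. There is $x\in\mathbb R^r$ with $\sum x_i\ge\frac12$ such that $\Pi(y)$ is empty or a triangle for every $y\in x+\ell\Lambda$.*

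The function $\psi_i(X)=\varphi_i(X/l_i)$ has period $l_i$, slope $1$, and downward jumps of size $1$. List its jump points in increasing order as $X_{ij}$, $j\in\mathbb Z$, and let $M_{ij}$ be the left limit at $X_{ij}$. The left limits of $\varphi_i$ at its jumps are
$$\tfrac12+\sum_{j'\ne j}((\gamma_{ij}-\gamma_{ij'})).$$
Since $((\cdot))$ is odd away from $\mathbb Z$, the average of $M_{ij}$ over a period is $\frac12$.

For $\mathbf j\in\mathbb Z^r$, the number $\sum_i(M_{ij_i}-X_{ij_i})$ is an integer. It decreases by $1$ when any $j_i$ increases by $1$. So it equals $2$ on a coset of $\Lambda$.

Average over this coset modulo $\ell\Lambda$. Each $j_i$ is uniformly distributed modulo $l_i$, so some $\mathbf j$ in the coset has $\sum_iM_{ij_i}\ge r/2$. Put $x_i=X_{ij_i}$. Then $\sum x_i\ge r/2-2\ge\frac12$.

Let $y\in x+\ell\Lambda$. The function $X-\psi_i(X)$ is nondecreasing, so on $\Pi(y)$ we have
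$$\iota(\theta)\ge\sum_i\bigl(M_{ij_i}-y_i+\langle E_i,\theta\rangle\bigr)=2.$$
Since $\iota\le2$, no line of the shell crosses $\Pi(y)$. The boundary of $\Pi(y)$ lies on the shell. So $\Pi(y)$, if nonempty, is a cell of index $2$, and hence a triangle.

*Step 2. Good polygons satisfy a bounded relation.*

Let $\mathcal S\subset(0,1)^{2r}$ be the open set of counterclockwise vertex lists of convex real $r$-gons. Fix a finite union of closed cubes $\mathcal K\subset\mathcal S$ and an integer $B$. Suppose that $\Delta/R\in\mathcal K$ and that all $l_i\le B$.

For $h_i=|E_i|/\sum_j|E_j|$, the polygon $\Pi(h)$ is circumscribed about a circle and has $r$ sides. By compactness and scale invariance, there is $\delta>0$, depending only on $\mathcal K$, such that $\Pi(h')$ has $r$ sides whenever $|h'-h|<\delta$.

Let $\mathcal E=\{(\langle E_i,\theta\rangle)_i:\theta\in\mathbb R^2\}\subset W$. Adding an element of $\mathcal E$ to $y$ translates $\Pi(y)$, and scaling $y$ scales $\Pi(y)$. By Step 1, the set $x+\ell\Lambda+\mathcal E$ therefore misses the open ball of radius $\delta/2$ about $(\sum x_i)h$. So the image of $\mathcal E$ in $W/\Lambda$, which is a subtorus, misses a ball of radius $\eta=\delta/(2\cdot B!)$.

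Choose a real trigonometric polynomial on $W/\Lambda$ that has positive mean and is negative outside the $\eta$-ball about $0$. A suitable translate of it has negative average over our subtorus. Hence one of its finitely many nontrivial characters is trivial on the subtorus. This says that
$$\sum m_iE_i=0$$
for some nonconstant $m\in\mathbb Z^r$ in a finite set depending only on $\mathcal K$ and $B$.

*Step 3. Counting.*

The number of vertex lists of convex lattice $r$-gons in $[0,R]^2$ is asymptotic to $\operatorname{vol}(\mathcal S)R^{2r}$. By Step 2, each good list falls into one of three classes.

- It satisfies one of finitely many nontrivial linear relations among its vertices. There are $O(R^{2r-2})$ such lists.
- Some side has lattice length greater than $B$. There are $O\bigl(R^{2r}\sum_{l>B}l^{-2}\bigr)=O(R^{2r}/B)$ such lists, with implied constant depending only on $r$.
- Its rescaling lies outside $\mathcal K$. There are $(\operatorname{vol}(\mathcal S\setminus\mathcal K)+o(1))R^{2r}$ such lists.

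Let $R\to\infty$, and then let $B\to\infty$ and let $\mathcal K$ exhaust $\mathcal S$. The proportion of good polygons tends to zero. ∎

## References

[EST] R. Eager, J. Schmude, Y. Tachikawa, *Superconformal indices, Sasaki–Einstein manifolds, and cyclic homologies*, arXiv:1207.0573.

[F1] J. Forsgård, *On dimer models and coamoebas*, Ann. Inst. Henri Poincaré D 6 (2019), 199–219. Numbering follows arXiv:1602.01826.

[F2] J. Forsgård, *Coamoebas of polynomials supported on circuits*, arXiv:1601.05468.

[FHKV] B. Feng, Y.-H. He, K. Kennaway, C. Vafa, *Dimer models from mirror symmetry and quivering amoebae*, Adv. Theor. Math. Phys. 12 (2008), 489–545.

[FJ1] J. Forsgård, P. Johansson, *Coamoebas and line arrangements in dimension two*, Math. Z. 278 (2014).

[FJ2] J. Forsgård, P. Johansson, *On the order map for hypersurface coamoebas*, Ark. Mat. 53 (2015); arXiv:1205.2014.

[G] D. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, J. High Energy Phys. 10 (2008), 014.

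[H] D. Holmes, *Affine dimers from characteristic polygons*, arXiv:2110.01703.

[IU] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, RIMS Kôkyûroku Bessatsu B24 (2011).

[N] M. Nisse, *Geometric and combinatorial structure of hypersurface coamoebas*, arXiv:0906.2729.

[NP] L. Nilsson, M. Passare, *Discriminant coamoebas in dimension two*, arXiv:0911.0475.

[S] R. Stanley, *Combinatorial reciprocity theorems*, Adv. Math. 14 (1974), 194–253.

[UY] K. Ueda, M. Yamazaki, *A note on dimer models and McKay quivers*, Comm. Math. Phys. 301 (2011); arXiv:math/0605780.
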